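\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\QM}{\widetilde{M}}
\newcommand{\half}{\frac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\core}[1]{\langle #1\rangle_Q^{t\textup{-core}}}
\DeclareMathOperator*{\Res}{Res}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}

\title[A uniform formula for the $n$-point function of $t$-cores]
{A Uniform Formula for the $n$-Point Function of $t$-Core Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the $n$-point function of $t$-core partitions
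whose number of terms does not depend on $t$. It involves only the theta
functions of nomes $Q$ and $Q^t$. It follows that every normalized correlation
function is a universal polynomial in $t$ and in the Eisenstein series
$G_2,G_4,G_6$ at $Q$ and at $Q^t$. We determine the module generated by the
correlation functions, and show that their exact modular group is $\Gamma_0(t)$.
For this we prove that the Bloch--Okounkov bracket is surjective in every weight.
We also obtain closed formulas for Yang's $q$-deformed $n$-point function.
\end{abstract}

\maketitle

\section{Introduction}

A partition is a $t$-core if $t$ divides none of its hook lengths. Such
partitions occur in the block theory of the symmetric groups, in the study of
partition congruences, and in the combinatorics of affine root systems (see
\cite{GKS,Han,JK}). In this paper we compute their $n$-point function by
inverting the $n$-point function of all partitions.

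Let $\cP$ be the set of partitions. For a function $g$ on $\cP$ put
\[
\langle g\rangle_Q=\frac{\sum_{\lambda\in\cP}g(\lambda)Q^{|\lambda|}}
{\sum_{\lambda\in\cP}Q^{|\lambda|}},
\]
and define $\core{g}$ in the same way, with both sums restricted to $t$-cores.
Write
\[
T_\lambda(z)=\sum_{i=1}^\infty e^{(\lambda_i-i+\half)z}
=\sum_{l=0}^\infty f_l(\lambda)z^{l-1}.
\]
The $n$-point functions of all partitions and of $t$-cores are
\[
F(Q;z_1,\dots,z_n)=\Big\langle\prod_{j=1}^nT(z_j)\Big\rangle_Q,
\qquad
F_t(Q;z_1,\dots,z_n)=\Big\langle\prod_{j=1}^nT(z_j)\Big\rangle_Q^{t\text{-core}}.
\]
Their Laurent coefficients are called correlation functions. Following work of
Dijkgraaf \cite{Dij} and Kaneko--Zagier \cite{KZ}, Bloch and Okounkov \cite{BO}
expressed $F$ through the theta function
\[
\vartheta(z)=\vartheta(z;Q)=\varsigma(z)\prod_{m=1}^\infty
\frac{(1-e^zQ^m)(1-e^{-z}Q^m)}{(1-Q^m)^2},
\qquad \varsigma(z)=e^{z/2}-e^{-z/2},
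\]
and proved that its correlation functions are quasimodular. See
\cite{CMZ,Eng,EO,vI,WY,Z} for other proofs and for extensions.

The function $F_t$ was recently computed by Yang \cite{Y}, using the topological
vertex. His formula \cite[Theorem 1.2]{Y} is a sum of determinants, indexed by a
set partition of $\{1,\dots,n\}$ together with a $t$-th root of unity for each
block. Each block also contributes a product of $t$ theta functions, and the
determinants contain an auxiliary variable. He deduced that
$\core{f_{l_1}\cdots f_{l_n}}$ is quasimodular for $\Gamma_1(t)$, of weight at
most $\sum l_j$ \cite[Proposition 1.3]{Y}. To our knowledge these are the
strongest results on $F_t$ so far.

Our first result is a formula in which $t$ enters only through the
substitutions $z\mapsto tz$ and $Q\mapsto Q^t$. Let $[n]=\{1,\dots,n\}$, and let
$\Pi(I)$ be the set of set partitions of $I\subseteq[n]$. We write
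\[
z_I=\sum_{j\in I}z_j,\qquad \bz_I=(z_j)_{j\in I},\qquad
\bz_\pi=(z_B)_{B\in\pi}\quad\text{for }\pi\in\Pi(I).
\]
For nonempty $B$ define
\begin{equation}\label{eq:L}
L(Q;\bz_B)=\sum_{\sigma\in\Pi(B)}(-1)^{|\sigma|-1}(|\sigma|-1)!\,
\Res_{u=0}\prod_{C\in\sigma}\frac{\vartheta(u+z_C;Q)}{\vartheta(u;Q)}.
\end{equation}
This is an explicit polynomial in the derivatives of $\vartheta$ at $0$ and at
the points $z_C$.

\begin{thm}[=Theorem \ref{thm:formula}]\label{main:formula}
For all $t,n\ge1$ we have
\begin{equation}\label{eq:main}
F_t(Q;z_1,\dots,z_n)=\frac1{\prod_{j=1}^n\varsigma(tz_j)}
\sum_{\pi\in\Pi([n])}F(Q;\bz_\pi)\prod_{B\in\pi}L(Q^t;t\bz_B),
\end{equation}
where $F$ is given by the Bloch--Okounkov formula \eqref{eq:BO}.
\end{thm}

Formula \eqref{eq:main} leads to a much more precise form of quasimodularity.
For even $k\ge2$ let
$G_k(Q)=-\frac{B_k}{2k}+\sum_{m\ge1}\sum_{d\mid m}d^{k-1}Q^m$, and set
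\begin{gather*}
\QM=\bQ[G_2(Q),G_4(Q),G_6(Q)],\qquad
\QM^{(t)}=\bQ[G_2(Q^t),G_4(Q^t),G_6(Q^t)],\\
R_t=\bQ[G_2(Q),G_4(Q),G_6(Q),G_2(Q^t),G_4(Q^t),G_6(Q^t)].
\end{gather*}
We normalize the functions $f_l$ on $t$-cores by the triangular substitution
\begin{equation}\label{eq:pk}
\varsigma(tz)\,T_\nu(z)=\sum_{k=0}^\infty p_k(\nu)\frac{z^k}{k!}.
\end{equation}
The correlation functions of the $p_k$ and those of the $f_l$ have the same
$\bQ$-span, which we denote by $V_t$.

\begin{thm}[=Theorem \ref{thm:mod}]\label{main:mod}
\leavevmode
\begin{enumerate}
\item Let $k_1,\dots,k_n\ge0$ and $k=\sum k_j$. There is a polynomial
$P\in\bQ[t][X_2,X_4,X_6,Y_2,Y_4,Y_6]$, homogeneous of weight $k$ when $X_i$ and
$Y_i$ have weight $i$, such that for every $t\ge1$
\[
\core{p_{k_1}\cdots p_{k_n}}
=P\big(t;G_2(Q),G_4(Q),G_6(Q),G_2(Q^t),G_4(Q^t),G_6(Q^t)\big).
\]
In particular, this series is quasimodular of pure weight $k$ for $\Gamma_0(t)$.
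\item The $\QM^{(t)}$-module generated by $V_t$ is equal to $R_t$.
\item If all elements of $V_t$ are quasimodular for a subgroup
$\Gamma\subseteq SL_2(\bZ)$ of finite index, then $\Gamma\subseteq\Gamma_0(t)$.
\end{enumerate}
\end{thm}

In the coordinates of Garvan, Kim and Stanton \cite{GKS}, these correlation
functions are quotients of lattice theta series with polynomial weights. So
quasimodularity of pure weight for \emph{some} congruence subgroup is also
accessible by classical methods. The main content of Theorem \ref{main:mod} is
the polynomial dependence on $t$ and the identification of the ring $R_t$. This
ring is small. In a fixed even weight $k\ge4$ its dimension is bounded
independently of $t$, whereas the dimension of the space of quasimodular forms
for $\Gamma_0(t)$ tends to infinity with $t$. We do not determine the vector
space $V_t$ itself.

Part (2) depends on the following converse to the Bloch--Okounkov theorem. Segal
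\cite{Seg} verified it in weights at most $16$ and recorded the general case as
an open question.

\begin{thm}[=Theorem \ref{thm:surj}]\label{main:surj}
Every element of $\QM$ of weight $k$ is a $\bQ$-linear combination of the series
$\langle f_{l_1}\cdots f_{l_n}\rangle_Q$ with $\sum l_j=k$.
\end{thm}

Finally, Yang obtains $F_t$ as a limit of a $q$-deformed $n$-point function. Put
\[
\cZ(u;\bz)=\sum_{\nu\in\cP}Q^{|\nu|}w_\nu(u)\prod_{j=1}^nT_\nu(z_j),\qquad
w_\nu(u)=\prod_{\square\in\nu}
\frac{(1-uq^{h(\square)})(1-u^{-1}q^{h(\square)})}{(1-q^{h(\square)})^2},
\]
where $h(\square)$ is the hook length, and write $\cZ(u)$ when $n=0$. By the
proof of \cite[Theorem 3.1]{Y}, his function $Z(Q/u;u,q;e^{z_1},\dots,e^{z_n})$
equals $\cZ(u;\bz)/\cZ(u)$. In \cite{Y} it is expressed as a constant term of an
infinite product or of a determinant. We evaluate it.

\begin{thm}[=Theorem \ref{thm:q}]\label{main:q}
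Suppose that $q=e^\hbar$ is not a root of unity. For every integer $N\ge1$,
\begin{equation}\label{eq:qN}
\cZ(q^N;\bz)=\frac{(Q;Q)_\infty^{N^2-1}}{\prod_{j=1}^n\varsigma(Nz_j)}
\sum_{\phi:[n]\to[N]}\ \prod_{1\le a<b\le N}
\frac{\vartheta\big((b-a)\hbar+z_{\phi^{-1}(b)}-z_{\phi^{-1}(a)}\big)}
{\varsigma((b-a)\hbar)}.
\end{equation}
If $0<|q|<1$, then $\cZ(u;\bz)$ is given for all other $u\ne0$ by the series
\eqref{eq:allu} in these functions and $F$.
\end{thm}

The same proof yields a second formula \eqref{eq:prod} for $F_t$, with no
determinants and no auxiliary variable.

Several of our tools come from earlier work. Averaging over $t$-quotients is a
standard device (see \cite{DHX,HJ}), and the recursion in Lemma \ref{lem:rec} is
taken from Zagier \cite{Z}. The new step in Theorem \ref{main:formula} is to undo
the average over $t$-quotients explicitly, by locating a zero of a perturbed
theta function. The use of the Macdonald identity in Section \ref{sec:q} follows
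Han \cite{Han} and Dehaye--Han \cite{DH}, who treat the case $n=0$.

The paper is arranged as follows. Section \ref{sec:pre} collects facts on
$t$-cores, theta functions and the function $F$. Theorem \ref{main:formula} is
proved in Section \ref{sec:formula}, and Theorem \ref{main:q} in Section
\ref{sec:q}. Section \ref{sec:app} contains the proofs of Theorems
\ref{main:surj} and \ref{main:mod}, followed by explicit formulas for small $n$.

\section{Preliminaries}\label{sec:pre}

In this section we fix notation and recall the results we need. We use
$(x;Q)_\infty=\prod_{m\ge0}(1-xQ^m)$. Sums over partitions are formal power
series in $Q$, and operations in the variables $z_j$ are applied to each
coefficient. The sum defining $T_\lambda(z)$ converges for
$\operatorname{Re}z>0$, and differs from $1/\varsigma(z)$ by a Laurent polynomial
in $e^{z/2}$. One has $f_0=1$, $f_1=0$ and $f_2(\lambda)=|\lambda|-\frac1{24}$.

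\subsection{The $t$-core partitions}

We follow \cite[Section 2.7]{JK} and \cite{GKS}. Let
$S(\lambda)=\{\lambda_i-i+\half\mid i\ge1\}$. The hook lengths of $\lambda$ are
the positive differences $m-m'$ with $m\in S(\lambda)$ and
$m'\in(\bZ+\half)\setminus S(\lambda)$. A partition is a $t$-core if and only if
it has no hook of length exactly $t$.

A subset of $\bZ+\half$ that is bounded above and contains all sufficiently
negative half-integers is of the form $c+S(\lambda)$ for a unique pair
$(c,\lambda)\in\bZ\times\cP$. Put $\rho_a=a-\frac{t+1}2$ for $a\in[t]$. Given
$\lambda$, define $c_a$, $\lambda^{(a)}$ and $x_a$ by
\[
\{k\in\bZ+\tfrac12\mid\rho_a+tk\in S(\lambda)\}=c_a+S(\lambda^{(a)}),
\qquad x_a=\rho_a+tc_a.
\]
The Littlewood decomposition states that
$\lambda\mapsto(c;\lambda^{(1)},\dots,\lambda^{(t)})$ is a bijection from $\cP$
onto $\{c\in\bZ^t\mid\sum c_a=0\}\times\cP^t$. The $t$-cores are the partitions
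with all $\lambda^{(a)}$ empty. Splitting $S(\lambda)$ into residue classes gives
\begin{equation}\label{eq:split}
T_\lambda(z)=\sum_{a=1}^te^{x_az}\,T_{\lambda^{(a)}}(tz).
\end{equation}
Let $\nu$ be the $t$-core with the same vector $c$ as $\lambda$. The coefficient
of $z$ in \eqref{eq:split} gives
\[
|\lambda|=|\nu|+t\sum_a|\lambda^{(a)}|,\qquad
|\nu|=\frac1{2t}\sum_a(x_a^2-\rho_a^2).
\]
Hence the bracket factors as
\begin{equation}\label{eq:factor}
\langle\,\cdot\,\rangle_Q=\core{\,\cdot\,}\otimes
\langle\,\cdot\,\rangle_{Q^t}^{\otimes t}.
\end{equation}
That is, one may first average each $\lambda^{(a)}$ separately with nome $Q^t$,
and then average over $\nu$. Applying \eqref{eq:split} to $\nu$ itself, we get
\begin{equation}\label{eq:power}
\varsigma(tz)T_\nu(z)=\sum_{a=1}^te^{x_az},\qquad p_k(\nu)=\sum_{a=1}^tx_a^k.
\end{equation}

\subsection{Theta functions and quasimodular forms}

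Let $Q=e^{2\pi i\tau}$. The function $\vartheta$ is odd, and has the expansions
\begin{equation}\label{eq:theta}
\vartheta(z)=\frac1{(Q;Q)_\infty^3}\sum_{r\in\bZ+\half}
(-1)^{r-\half}Q^{\frac{r^2}2-\frac18}e^{rz}
=z\exp\Big(-2\sum_{k\ge2\text{ even}}G_k\frac{z^k}{k!}\Big).
\end{equation}
For $0<|Q|<1$ it is entire, with simple zeros on $2\pi i(\bZ+\tau\bZ)$ and no
others, and
\begin{equation}\label{eq:period}
\vartheta(z+2\pi i)=-\vartheta(z),\qquad
\vartheta(z+2\pi i\tau)=-e^{-\pi i\tau-z}\vartheta(z).
\end{equation}

We write $M=\bQ[G_4,G_6]$, and use a subscript for the weight. With
$D=Q\frac d{dQ}$ one has
\begin{equation}\label{eq:serre}
DG_2+2G_2^2\in M_4,\qquad D\varphi+2mG_2\varphi\in M_{m+2}\quad(\varphi\in M_m).
\end{equation}
For any subgroup of finite index in $SL_2(\bZ)$, a quasimodular form is uniquely
a polynomial in $G_2$ with modular coefficients \cite{KZ}. The series $G_k(Q^t)$
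is quasimodular of weight $k$ for $\Gamma_0(t)$.

We also use the following classical consequence of Rankin's method and the
Eichler--Shimura theorem. See \cite{KoZ}, and \cite{Fuk} for an explicit basis.

\begin{lem}\label{lem:rankin}
For even $k\ge4$, the space $M_k$ is spanned by $G_k$ and the products $G_aG_b$
with $a,b\ge4$ even and $a+b=k$.
\end{lem}

\subsection{The $n$-point function of all partitions}

Bloch and Okounkov \cite{BO} proved that
\begin{equation}\label{eq:BO}
F(Q;z_1,\dots,z_n)=\sum_{w\in S_n}
\frac{\det\Big(\dfrac{\vartheta^{(j-i+1)}(z_{w(1)}+\dots+z_{w(n-j)})}
{(j-i+1)!}\Big)_{i,j=1}^n}
{\prod_{m=1}^n\vartheta(z_{w(1)}+\dots+z_{w(m)})},
\end{equation}
where entries with $j-i+1<0$ are zero, and that
\begin{equation}\label{eq:BOmod}
\langle f_{l_1}\cdots f_{l_n}\rangle_Q\in\QM_{l_1+\dots+l_n}.
\end{equation}
For $n=0$ we set $F=1$. The next lemma and the idea of its proof are from
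\cite{Z}.

\begin{lem}\label{lem:rec}
For every $n\ge0$,
\[
\sum_{I\subseteq[n]}(-1)^{n-|I|}\vartheta^{(n-|I|)}(z_I)\,F(Q;\bz_I)=0.
\]
\end{lem}

\begin{proof}
By \eqref{eq:theta}, the left side multiplied by $(Q;Q)_\infty^2$ is
\begin{equation}\label{eq:invol}
\sum_{r\in\bZ+\half}\ \sum_{\lambda\in\cP}(-1)^{r-\half}
Q^{|\lambda|+\frac{r^2}2-\frac18}\prod_{j=1}^n\big(e^{rz_j}T_\lambda(z_j)-r\big).
\end{equation}
The pairs $(r,\lambda)$ correspond bijectively to the sets
$S=r+S(\lambda)\subset\bZ$ that are bounded above and contain all sufficiently
negative integers. We have
\[
\sum_{m\in S}e^{mz}=e^{rz}T_\lambda(z)
=\frac1z+r+\Big(|\lambda|+\frac{r^2}2-\frac1{24}\Big)z+O(z^2).
\]
Adjoining $0$ to a set $S$ that does not contain it adds $1$ to this function.
So it raises $r$ by one, and changes neither $|\lambda|+r^2/2$ nor
$e^{rz}T_\lambda(z)-r$. The terms of \eqref{eq:invol} therefore cancel in pairs.
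\end{proof}

\section{Closed formula for the $n$-point function of $t$-core partitions}
\label{sec:formula}

In this section we show that $L$ is inverse to $F$ in a suitable sense, and we
deduce Theorem \ref{main:formula}.

Let $K$ be the field of Laurent series in $Q$ over the field of rational
functions in $e^{z_1/2},\dots,e^{z_n/2}$. We work in the local ring
\[
A=K[\eps_1,\dots,\eps_n]/(\eps_1^2,\dots,\eps_n^2).
\]
Its maximal ideal $\mathfrak m=(\eps_1,\dots,\eps_n)$ is nilpotent. Put
$\eps_I=\prod_{j\in I}\eps_j$. For elements $y_B\in K$ indexed by the nonempty
sets $B\subseteq[n]$, we have
\begin{equation}\label{eq:powers}
\frac1{m!}\Big(\sum_B\eps_By_B\Big)^m
=\sum_{I\subseteq[n]}\eps_I\sum_{\pi\in\Pi(I),\ |\pi|=m}\ \prod_{B\in\pi}y_B.
\end{equation}

\subsection{Inversion of the Bloch--Okounkov function}

We first identify $L$ with a zero of a perturbed theta function.

\begin{lem}\label{lem:zero}
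The element $v=\sum_{B\ne\emptyset}\eps_BL(Q;\bz_B)$ of $\mathfrak m$ satisfies
\[
\sum_{I\subseteq[n]}\eps_I\,\vartheta(z_I-v)=0.
\]
\end{lem}

\begin{proof}
Let $H(u)=\sum_I\eps_I\vartheta(u+z_I)\in A[[u]]$. Modulo $\mathfrak m$ this is
$\vartheta(u)=u+O(u^3)$. By the Weierstrass preparation theorem,
$H(u)=(u+v')U(u)$ with $v'\in\mathfrak m$ and $U$ a unit of $A[[u]]$. Thus
$H(-v')=0$, and it remains to show that $v'=v$.

In the factorization
\[
\frac{H(u)}{\vartheta(u)}=\Big(1+\frac{v'}u\Big)\cdot\frac{uU(u)}{\vartheta(u)}
\]
both factors are congruent to $1$ modulo $\mathfrak m$, so their logarithms are
finite sums. The second factor lies in $A[[u]]$, so its logarithm has no residue.
Hence
\[
v'=\Res_{u=0}\log\frac{H(u)}{\vartheta(u)}
=\Res_{u=0}\log\Big(1+\sum_{C\ne\emptyset}\eps_C
\frac{\vartheta(u+z_C)}{\vartheta(u)}\Big).
\]
Expanding the logarithm by \eqref{eq:powers}, we find that the coefficient of
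$\eps_B$ is \eqref{eq:L}.
\end{proof}

\begin{prop}\label{prop:inv}
For every $I\subseteq[n]$,
\[
\sum_{\pi\in\Pi(I)}F(Q;\bz_\pi)\prod_{B\in\pi}L(Q;\bz_B)=1.
\]
\end{prop}

\begin{proof}
Denote the left side by $\Phi_I$, so that $\Phi_\emptyset=1$. Let $v$ be as in
Lemma \ref{lem:zero}. We claim that
\begin{equation}\label{eq:Phi}
\sum_{I\subseteq[n]}\eps_I\,\Phi_I\,\vartheta(z_I-v)=0.
\end{equation}
Expand $\vartheta(z_I-v)$ by Taylor's formula and \eqref{eq:powers}. A
contribution to the coefficient of $\eps_J$ in \eqref{eq:Phi} is indexed by a set
partition $\pi'$ of some $I\subseteq J$, coming from $\Phi_I$, and a set
partition of $J\setminus I$, coming from the powers of $v$. Let $\pi\in\Pi(J)$ be
their union. The coefficient of $\eps_J$ is then
\[
\sum_{\pi\in\Pi(J)}\ \prod_{B\in\pi}L(Q;\bz_B)
\sum_{\pi'\subseteq\pi}(-1)^{|\pi|-|\pi'|}\,
\vartheta^{(|\pi|-|\pi'|)}\Big(\sum_{B\in\pi'}z_B\Big)F(Q;\bz_{\pi'}).
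\]
The inner sum vanishes by Lemma \ref{lem:rec}, applied to the $|\pi|$ variables
$z_B$. This proves \eqref{eq:Phi}.

Subtracting the identity of Lemma \ref{lem:zero} gives
$\sum_I\eps_I(\Phi_I-1)\vartheta(z_I-v)=0$. Suppose that $I$ is minimal with
$\Phi_I\ne1$. Then the coefficient of $\eps_I$ in this sum is
$(\Phi_I-1)\vartheta(z_I)$. It is nonzero because $I\ne\emptyset$, which is a
contradiction.
\end{proof}

\subsection{The closed formula}

\begin{thm}\label{thm:formula}
For all $t,n\ge1$,
\begin{equation}\label{eq:main2}
\prod_{j=1}^n\varsigma(tz_j)\cdot F_t(Q;z_1,\dots,z_n)
=\sum_{\pi\in\Pi([n])}F(Q;\bz_\pi)\prod_{B\in\pi}L(Q^t;t\bz_B).
\end{equation}
\end{thm}

\begin{proof}
Consider the $A$-valued function on all partitions
\[
X(\lambda)=\exp\Big(\sum_{B\ne\emptyset}\eps_B\,L(Q^t;t\bz_B)\,T_\lambda(z_B)\Big).
\]
By \eqref{eq:powers}, the right side of \eqref{eq:main2} is the coefficient of
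$\eps_{[n]}$ in $\langle X\rangle_Q$. By \eqref{eq:split}, we have
$X=\prod_{a=1}^tX_a$ with
\[
X_a=\exp\Big(\sum_{B\ne\emptyset}\eps_B\,e^{x_az_B}L(Q^t;t\bz_B)\,
T_{\lambda^{(a)}}(tz_B)\Big).
\]
Fix the core $\nu$, and hence the $x_a$. Average $X_a$ over $\lambda^{(a)}$ with
nome $Q^t$. The coefficient of $\eps_I$ in the result is
\[
e^{x_az_I}\sum_{\pi\in\Pi(I)}F(Q^t;t\bz_\pi)\prod_{B\in\pi}L(Q^t;t\bz_B)
=e^{x_az_I},
\]
by Proposition \ref{prop:inv} with $(Q,z_j)$ replaced by $(Q^t,tz_j)$. So the
average of $X_a$ is $\exp(\sum_j\eps_je^{x_az_j})$. Now \eqref{eq:factor} and
\eqref{eq:power} give
\[
\langle X\rangle_Q=\Big\langle\exp\Big(\sum_{j=1}^n\eps_j\,
\varsigma(tz_j)T(z_j)\Big)\Big\rangle_Q^{t\text{-core}}.
\]
The coefficient of $\eps_{[n]}$ here is the left side of \eqref{eq:main2}.
\end{proof}

\section{Closed formulas for the $q$-deformed $n$-point function}\label{sec:q}

In this section we prove Theorem \ref{main:q}. We use the coordinates $c_a$,
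$x_a$, $\rho_a$ of Section \ref{sec:pre} with $t$ replaced by $N$, and we write
$[m]_q=\varsigma(m\hbar)$.

\subsection{The weight of an $N$-core}

The following evaluation is a case of the multiset hook length formula of Dehaye
and Han \cite{DH}. We include a proof in our coordinates.

\begin{lem}\label{lem:hook}
Suppose that $q$ is not a root of unity. Then $w_\nu(q^N)=0$ unless $\nu$ is an
$N$-core, and for an $N$-core
\[
w_\nu(q^N)=\prod_{1\le a<b\le N}\frac{[x_b-x_a]_q}{[b-a]_q}.
\]
\end{lem}

\begin{proof}
A hook of length $h$ contributes the factor $[h+N]_q[h-N]_q/[h]_q^2$, which
vanishes for $h=N$. This gives the first assertion.

For an $N$-core, $S(\nu)$ consists of the numbers $x_a+Nk$ with $k$ a negative
half-integer. Fix $a<b$ and write $d=|x_b-x_a|=Nm+r$ with $0<r<N$. The hooks
joining these two residue classes have lengths $d-Nj$ with multiplicity $j$, for
$1\le j\le m$. The product of their factors telescopes to
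\begin{equation}\label{eq:tele}
[d]_q\,[r-N]_q^m\,/\,[r]_q^{m+1}.
\end{equation}
If $c_b\ge c_a$, then $m=c_b-c_a$ and $r=b-a$. Otherwise $m=c_a-c_b-1$ and
$r=N-(b-a)$. In both cases \eqref{eq:tele} equals
\[
\frac{[x_b-x_a]_q}{[b-a]_q}\,\gamma(b-a)^{c_b-c_a},\qquad
\gamma(e)=\frac{[e-N]_q}{[e]_q}.
\]
Since $\gamma(e)\gamma(N-e)=1$, we have
\[
\prod_{a<b}\gamma(b-a)^{c_b-c_a}
=\prod_{a=1}^N\Big(\prod_{e=1}^{a-1}\gamma(e)\prod_{e=1}^{N-a}\gamma(e)^{-1}\Big)^{c_a}
=\Big(\prod_{e=1}^{N-1}\gamma(e)\Big)^{\sum_ac_a}=1.\qedhere
\]
\end{proof}

\subsection{The product formulas}

The Macdonald identity of type $A_{N-1}$ \cite{Mac} reads, in our notation,
\begin{equation}\label{eq:mac}
\sum_{\nu\ N\text{-core}}Q^{|\nu|}\det\big(e^{x_ay_b}\big)_{a,b=1}^N
=(Q;Q)_\infty^{N^2-1}\prod_{1\le a<b\le N}\vartheta(y_b-y_a).
\end{equation}

\begin{thm}\label{thm:q}
\leavevmode
\begin{enumerate}
\item Formula \eqref{eq:qN} holds whenever $q$ is not a root of unity.
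\item Let $0<|q|<1$, and let $u\ne0$ lie outside $q^{\bZ}$. Then, coefficientwise
in $Q$,
\begin{equation}\label{eq:allu}
\cZ(u;\bz)=\frac{(u;q)_\infty(q/u;q)_\infty}{(q;q)_\infty^2}
\sum_{N\in\bZ}\frac{(-1)^Nq^{N(N-1)/2}}{1-uq^{-N}}\,\cZ(q^{|N|};\bz).
\end{equation}
Here $\cZ(1;\bz)=F(Q;\bz)/(Q;Q)_\infty$, and the other terms are given by
\eqref{eq:qN}.
\item For every $t\ge1$,
\begin{equation}\label{eq:prod}
F_t(Q;\bz)=\frac1{\prod_{j=1}^n\varsigma(tz_j)}
\sum_{\phi:[n]\to[t]}\ \prod_{1\le a<b\le t}
\frac{\vartheta\big(\frac{2\pi i(b-a)}t+z_{\phi^{-1}(b)}-z_{\phi^{-1}(a)}\big)}
{\vartheta\big(\frac{2\pi i(b-a)}t\big)}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathcal D(z)$ be the sum over $b\in[N]$ of the shift operators
$y_b\mapsto y_b+z$. It multiplies each term of $\det(e^{x_ay_b})$ by
$\sum_ae^{x_az}$, which is $\varsigma(Nz)T_\nu(z)$ by \eqref{eq:power}. Apply
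$\mathcal D(z_1)\cdots\mathcal D(z_n)$ to \eqref{eq:mac}, and then put
$y_b=\rho_b\hbar$. The determinant becomes a Vandermonde determinant, and for
every $\hbar$ we obtain
\begin{multline}\label{eq:shifted}
\sum_{\nu\ N\text{-core}}Q^{|\nu|}\prod_{a<b}[x_b-x_a]_q
\prod_{j=1}^n\varsigma(Nz_j)T_\nu(z_j)\\
=(Q;Q)_\infty^{N^2-1}\sum_{\phi:[n]\to[N]}\ \prod_{a<b}
\vartheta\big((b-a)\hbar+z_{\phi^{-1}(b)}-z_{\phi^{-1}(a)}\big).
\end{multline}
Together with Lemma \ref{lem:hook}, this proves (1).

For (3), take $N=t$ and $\hbar=2\pi i/t$. Then
$[x_b-x_a]_q=(-1)^{c_b-c_a}[b-a]_q$. The signs multiply to
$(-1)^{(t-1)\sum c_a}=1$, so $\prod_{a<b}[x_b-x_a]_q$ is a nonzero constant.
Dividing \eqref{eq:shifted} by its case $n=0$ gives \eqref{eq:prod}.

For (2), each coefficient of $\cZ(u;\bz)$ is a Laurent polynomial in $u$ that is
invariant under $u\mapsto u^{-1}$. So it suffices to show, for every $m\in\bZ$,
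that
\[
\sum_{N\in\bZ}\frac{(-1)^Nq^{N(N-1)/2}\,q^{Nm}}{1-uq^{-N}}
=\frac{u^m\,(q;q)_\infty^2}{(u;q)_\infty(q/u;q)_\infty}.
\]
For $m=0$ this is the classical partial fraction expansion of the reciprocal
theta function. The general case follows from it. Indeed,
$(q^{Nm}-u^m)/(1-uq^{-N})$ is a Laurent polynomial in $q^N$ whose coefficients do
not depend on $N$. Moreover $\sum_N(-1)^Nq^{N(N-1)/2+Nj}=0$ for each $j\in\bZ$,
because the terms $N$ and $1-2j-N$ cancel.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Surjectivity of the Bloch--Okounkov bracket}

Let $W_k\subseteq\QM_k$ be the $\bQ$-span of the series
$\langle f_{l_1}\cdots f_{l_n}\rangle_Q$ with $\sum l_j=k$. We find products of
two Eisenstein series in $W_k$ by restricting the three-point function to a
plane. Put
\[
\zeta(z)=\frac{\vartheta'(z)}{\vartheta(z)}
=\sum_{a\ge0\text{ even}}\gamma_az^{a-1},\qquad
\gamma_0=1,\quad\gamma_a=-\frac{2G_a}{(a-1)!}\quad(a\ge2),
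\]
where the expansion follows from \eqref{eq:theta}.

\begin{lem}\label{lem:three}
Let $E(x,y)=\zeta(x)\zeta'(y)-\zeta(x)\zeta'(x)-\half\zeta''(x)$. Then
\[
F(Q;x,-x-y,y)=E(x,y)-E(x+y,y).
\]
\end{lem}

\begin{proof}
Write $\zeta_i=\zeta(z_i)$, and similarly for derivatives. Lemma \ref{lem:rec}
with $n=1,2,3$ gives $F(Q;z_1)=1/\vartheta(z_1)$,
$F(Q;z_1,z_2)=(\zeta_1+\zeta_2)/\vartheta(z_1+z_2)$, and
\[
\vartheta(z_1+z_2+z_3)\,F(Q;z_1,z_2,z_3)
=\sum_{i<j}\zeta(z_i+z_j)(\zeta_i+\zeta_j)-\sum_i(\zeta_i'+\zeta_i^2)
+\vartheta'''(0).
\]
The coefficients of $F$ have poles only where some $\varsigma(z_i)$ vanishes.
Differentiate the last identity in $z_1$ and restrict to $z_1+z_2+z_3=0$. Since
$\zeta$ is odd and $\vartheta'(0)=1$, we get
\[
F=\zeta_3'(\zeta_1+\zeta_2)+\zeta_2'(\zeta_1+\zeta_3)-\zeta_1'(\zeta_2+\zeta_3)
-\zeta_1''-2\zeta_1\zeta_1'
\]
on this plane. Averaging with the same identity with the indices $1$ and $2$
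exchanged gives $F=E(z_1,z_3)+E(z_2,z_3)$. The lemma follows because $E$ is odd
in its first argument.
\end{proof}

\begin{thm}\label{thm:surj}
For every $k\ge0$ we have $W_k=\QM_k$.
\end{thm}

\begin{proof}
We first show that $M_k\subseteq W_k$. This is clear unless $k$ is even and
$k\ge4$. In that case, the homogeneous part of $E$ of degree $k-3$ has the form
\[
E_k(x,y)=\sum_{\substack{a+b=k\\ a,b\ge0\text{ even}}}
(b-1)\gamma_a\gamma_b\,x^{a-1}y^{b-2}+\eta_kx^{k-3},\qquad\eta_k\in\QM_k.
\]
By Lemma \ref{lem:three},
\[
E_k(x,y)-E_k(x+y,y)=\sum_{l_1+l_2+l_3=k}\langle f_{l_1}f_{l_2}f_{l_3}\rangle_Q\,
x^{l_1-1}(-x-y)^{l_2-1}y^{l_3-1}.
\]
Let $\ell:\QM_k\to\bQ$ be a linear form that vanishes on $W_k$, and apply it to
the coefficients. The rational function $\ell(E_k)(x,y)$ is then invariant under
$x\mapsto x+y$, so it does not depend on $x$. It is also odd in $x$, so it is
zero. Therefore $\ell(\gamma_a\gamma_b)=0$ whenever $b\ne2$. As $\ell$ was
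arbitrary, $W_k$ contains $G_k$ and every $G_aG_b$ with $a,b\ge4$ even and
$a+b=k$. Lemma \ref{lem:rankin} now gives $M_k\subseteq W_k$.

Next let $W=\bigoplus_kW_k$. Since
$\langle f_2g\rangle_Q=(D+G_2)\langle g\rangle_Q$, the space $W$ is stable under
$D+G_2$. For $\varphi\in M_m$, \eqref{eq:serre} gives
\[
(D+G_2)(G_2^j\varphi)\equiv(1-2j-2m)\,G_2^{j+1}\varphi
\pmod{M+G_2M+\dots+G_2^jM}.
\]
The integer $1-2j-2m$ is odd, hence nonzero. By induction on $j$, the space $W$
contains $G_2^jM$ for all $j$. Thus $W=\QM$.
\end{proof}

\subsection{The quasimodularity for correlation functions of $t$-core partitions}

We need one more property of $L$.

\begin{lem}\label{lem:Lweight}
The quotient $L(Q;\bz_B)/z_B$ is a power series in the variables $z_j$. Its
homogeneous part of degree $d$ has coefficients in $\QM_d$.
\end{lem}

\begin{proof}
Give $u$ and the $z_j$ weight $-1$, and give $G_k$ weight $k$. By
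\eqref{eq:theta}, each product $\prod_{C\in\sigma}\vartheta(u+z_C)/\vartheta(u)$
lies in $\QM[[u,\bz_B]][u^{-1}]$ and has weight $0$. Its residue is therefore a
power series whose part of degree $d+1$ has coefficients in $\QM_d$.

When $z_B=0$, the product is an elliptic function of $u$ by \eqref{eq:period}.
Its only possible pole modulo periods is $u=0$, so the residue there vanishes.
Hence $L(Q;\bz_B)$ is divisible by the linear form $z_B$.
\end{proof}

\begin{thm}\label{thm:mod}
Assertions (1)--(3) of Theorem \ref{main:mod} hold.
\end{thm}

\begin{proof}
(1) By \eqref{eq:pk} and Theorem \ref{thm:formula},
\[
\sum_{k_1,\dots,k_n\ge0}\core{p_{k_1}\cdots p_{k_n}}
\prod_{j=1}^n\frac{z_j^{k_j}}{k_j!}
=\sum_{\pi\in\Pi([n])}\Big(F(Q;\bz_\pi)\prod_{B\in\pi}z_B\Big)
\prod_{B\in\pi}\frac{L(Q^t;t\bz_B)}{z_B}.
\]
The factor in parentheses is a power series that does not depend on $t$. By
\eqref{eq:BOmod}, its part of degree $d$ has coefficients in $\QM_d$. By Lemma
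\ref{lem:Lweight}, each coefficient of degree $d$ of $L(Q^t;t\bz_B)/z_B$ has the
form $t^{d+1}\varphi(Q^t)$, where $\varphi\in\QM_d$ does not depend on $t$.
Comparing coefficients of $\prod z_j^{k_j}$ produces the polynomial $P$.

(2) By (1), the module $\QM^{(t)}V_t$ is contained in $R_t$. For the reverse
inclusion, take the coefficient of $z^{l-1}$ in \eqref{eq:split}:
\[
f_l(\lambda)=\sum_{a=1}^t\sum_{j=0}^l\frac{x_a^j}{j!}\,t^{l-j-1}
f_{l-j}(\lambda^{(a)}).
\]
Let $g$ be a product of functions $f_l$, and average $g$ over
$\lambda^{(1)},\dots,\lambda^{(t)}$ with nome $Q^t$. By \eqref{eq:BOmod}, the
result is a polynomial in $x_1,\dots,x_t$ with coefficients in $\QM^{(t)}$. It is
symmetric, because all the $\lambda^{(a)}$ are averaged in the same way. By
\eqref{eq:power} it is therefore a polynomial in the $p_k$ over $\QM^{(t)}$. Now
\eqref{eq:factor} shows that $\langle g\rangle_Q\in\QM^{(t)}V_t$. By Theorem
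\ref{thm:surj} we get $\QM\subseteq\QM^{(t)}V_t$, and hence
$R_t\subseteq\QM^{(t)}V_t$.

(3) Put $g_k=G_k(Q)-t^kG_k(Q^t)$. For $n=1$, Theorem \ref{thm:formula} and
\eqref{eq:theta} give
\begin{equation}\label{eq:one}
\sum_{k\ge0}\core{p_k}\frac{z^k}{k!}=\frac{\vartheta(tz;Q^t)}{\vartheta(z;Q)}
=t\exp\Big(2\sum_{k\ge2\text{ even}}g_k\frac{z^k}{k!}\Big).
\end{equation}
Thus $\core{p_2}=2tg_2$ and $\core{p_4}=t(2g_4+12g_2^2)$. If these two series are
quasimodular for $\Gamma$, then so is $g_4$, and hence so is $G_4(Q^t)$.

The series $G_4(Q^t)$ is modular for $\Gamma\cap\Gamma_0(t)$. By uniqueness of
the expansion in powers of $G_2$, it is modular for $\Gamma$. Its transform under
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\bZ)$ has
constant term $\frac1{240}(\gcd(c,t)/t)^4$. So $t$ divides $c$ for every element
of $\Gamma$.
\end{proof}

\subsection{The cases $n=1,2,3$}

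Write $\vartheta_i=\vartheta(z_i)$, $\vartheta_{ij}=\vartheta(z_i+z_j)$, and so
on. Evaluating the residues in \eqref{eq:L} gives
\begin{align*}
L(Q;z_1)&=\vartheta_1,\\
L(Q;z_1,z_2)&=\vartheta_{12}-\vartheta_1'\vartheta_2-\vartheta_1\vartheta_2',\\
L(Q;z_1,z_2,z_3)&=\vartheta_{123}
-\sum_{\{i,j\}\sqcup\{k\}=[3]}(\vartheta_{ij}'\vartheta_k+\vartheta_{ij}\vartheta_k')
+\big((\partial_1+\partial_2+\partial_3)^2+6G_2\big)
(\vartheta_1\vartheta_2\vartheta_3).
\end{align*}
With these values, \eqref{eq:main} is explicit for $n\le3$. The case $n=1$ is
\eqref{eq:one}.

\begin{ex}
For $n=2$ and every $t\ge1$,
\begin{multline*}
F_t(Q;z_1,z_2)=\frac1{\varsigma(tz_1)\varsigma(tz_2)\,\vartheta(z_1+z_2;Q)}
\bigg(\vartheta(tz_1+tz_2;Q^t)\\
+\vartheta(tz_1;Q^t)\,\vartheta(tz_2;Q^t)
\sum_{j=1}^2\big(\zeta(z_j;Q)-\zeta(tz_j;Q^t)\big)\bigg).
\end{multline*}
\end{ex}

\begin{ex}
Put $a_k=G_k(Q)$ and $b_k=t^kG_k(Q^t)$. The coefficient of $z_1^3z_2^3$ in
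$\varsigma(tz_1)\varsigma(tz_2)F_t(Q;z_1,z_2)$ gives
\begin{align*}
\core{p_3^2}={}&t^2\Big(\frac75a_6+24a_2a_4-96a_2^3\Big)\\
&-t\Big(\frac75b_6+60a_2b_4-36b_2b_4-144a_2b_2^2+48b_2^3\Big).
\end{align*}
For $t\ge3$ the right side is $72t^2Q^2+O(Q^3)$. This agrees with the definition,
since $p_3$ vanishes on $\emptyset$ and $(1)$, and equals $\pm6t$ on $(2)$ and
$(1,1)$.
\end{ex}

\end{document}
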